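\documentclass[10pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\newtheorem{exa}{Example}
\newcommand{\E}{\mathbb{E}}
\newcommand{\V}{\mathsf{V}}
\newcommand{\Var}{\operatorname{Var}}
\allowdisplaybreaks

\begin{document}
\title{Sequential Channel Synthesis for Arbitrary Targets:\\ First- and Second-Order Asymptotics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In sequential channel synthesis, an encoder and a decoder imitate a memoryless channel without delay. Yu and Anantharam found the optimal divergence per symbol under a support assumption on the target, and gave bounds for a broadcast version. We remove the assumption and show that the optimal divergence over $n$ symbols is within $O(\sqrt n)$ of its first-order term, with a constant depending only on the alphabet sizes. This order cannot be improved. For every target and all but finitely many rates of common randomness, we determine the exact coefficient of $\sqrt n$. At the remaining rates we determine it up to an explicit factor. We also solve the broadcast case and remove the support assumption in the interactive case. The proofs use random tree codes and an anti-concentration inequality.
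\end{abstract}

\section{Introduction}

Wyner \cite{Wyner} asked how much common randomness two terminals need in order to generate a pair of correlated sequences. In channel synthesis, one sequence is given to the first terminal, which helps the second to produce the other by sending a message. This problem was solved for unlimited common randomness by Bennett et al.\ \cite{BSST}, and for every rate of common randomness by Cuff \cite{Cuff}. See \cite{CPC} for networks and \cite{Li} for a survey. The codes of \cite{BSST,Cuff} read a whole block before they produce any output.

Yu and Anantharam \cite{YA} introduced the version in which each output is due before the next input arrives. They characterized the least Kullback--Leibler (KL) divergence per symbol, assuming that some output symbol has positive target probability under every input. Under similar assumptions they treated a two-way model and obtained upper and lower bounds for a broadcast model. Their codes extract randomness from one block and spend it in the next, and their theorems give no rate of convergence. The same block structure is used in repeated games with limited secret randomness \cite{GV,GT}. For one such game, Valizadeh and Gohari \cite{VG} bounded the total loss over $n$ stages by $O(n^{3/4}\sqrt{\log n})$.

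In this paper we extend the main theorem of \cite{YA} to every target and every blocklength, with an explicit $O(\sqrt n)$ error (Theorem~\ref{thm:first}). We then find the second-order term (Theorem~\ref{thm:second}). Except at finitely many rates of common randomness, the optimal total divergence is
\[
n\Gamma+\sqrt{n\V}\,\varphi(\Phi^{-1}(\lambda))+o(\sqrt n),
\]
where $-\lambda$ is the slope of the first-order value $\Gamma$ as a function of that rate, and $\V$ measures the fluctuation that neither terminal can observe and correct. At the exceptional rates this formula can fail. There we decide whether the second-order term has order $\sqrt n$, but we find its exact coefficient only in special cases. Finally, we show that the broadcast lower bound of \cite{YA} is always tight (Theorem~\ref{thm:bc}), and we solve the two-way model for every target (Theorem~\ref{thm:ic}).

Our first-order converses are those of \cite{YA}, followed by a simplification. For achievability we use random tree codes, which are classical in source coding \cite{Jelinek,Merhav}. Their analysis combines the spine decomposition of branching processes \cite{LPP} with the use of Jensen's inequality in soft covering \cite{HK}. The second-order converse rests on an anti-concentration lemma in the spirit of those for the Gap-Hamming problem \cite{CR}; see also \cite[Lemma 4.3]{ADGG}. Our lemma allows an arbitrary additive correction by each terminal and has the sharp constant. Second-order terms under a KL criterion are known for privacy amplification \cite{HT}, and the factor $\varphi(\Phi^{-1}(\cdot))$ also occurs in variable-length compression \cite{KPV}.

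\subsection{Problem Formulation}

We use the model of \cite{YA}. All alphabets are finite, and $|\mathcal B|\ge2$. The source $X_k\sim\pi_X$ and the common randomness $W_k\sim P_W$ are independent i.i.d.\ sequences. Symbols of probability zero are deleted from $\mathcal X$ and $\mathcal W$. At epoch $k$, Alice draws a message $B_k\in\mathcal B$ from a kernel $P_{B_k|W^kX^kB^{k-1}}$, and Bob draws an output $Y_k\in\mathcal Y$ from a kernel $P_{Y_k|W^kB^kY^{k-1}}$. A \emph{code} is a choice of these kernels for $k\le n$. For a target channel $\pi_{Y|X}$, put
\[
\Gamma^{(n)}:=\inf_{\text{codes}}D\big(P_{Y^n|X^n}\|\pi_{Y|X}^n|\pi_X^n\big),\qquad
\Gamma:=\lim_{n\to\infty}\frac{\Gamma^{(n)}}n,\qquad R:=H(W).
\]

\subsection{Notation}

Logarithms are natural, $s^+:=\max\{s,0\}$, and $\min\emptyset:=+\infty$. We write $D(P_{Y|X}\|Q_{Y|X}|\pi_X)$ for $D(\pi_XP_{Y|X}\|\pi_XQ_{Y|X})$. The variable $\mathsf N$ is standard normal, with density $\varphi$ and distribution function $\Phi$. A term $o_P(1)$ tends to zero in probability. When $\lambda\in[0,1]$ is fixed, we set
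\[
\rho(s):=s^+-\lambda s=\max\{(1-\lambda)s,-\lambda s\}\ge0 .
\]
For $0<\lambda<1$, differentiation gives
\begin{equation}\label{eq:gauss}
\min_{s}\E\rho(s+\sigma\mathsf N)=\sigma\varphi(\Phi^{-1}(\lambda)),\quad\text{attained at }s=\sigma\Phi^{-1}(\lambda).
\end{equation}

\section{The Point-to-point Case}

A \emph{rule} is a distribution $u(x,b,y)=\pi_X(x)a(b|x)d(y|b)$ that vanishes whenever $\pi(y|x)=0$. We call $a$ its encoder and $d$ its decoder, and write $h(u):=H_u(BY|X)$. The set $\mathcal K$ of rules is compact. It is nonempty exactly when some set of at most $|\mathcal B|$ outputs meets the support of every $\pi(\cdot|x)$.

A \emph{mixture} is a finitely supported distribution $\mu$ on $\mathcal K$, and $\mu(f)$ denotes the mean of $f$ under $\mu$. Given $\mu$, draw $U\sim\mu$, then $(X,B,Y)\sim U$, and independently $W\sim P_W$. Let $Q_\mu$ be the resulting channel from $X$ to $Y$, and put
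\[
D(\mu):=D(Q_\mu\|\pi_{Y|X}|\pi_X),\qquad r(\mu):=H(Y|X)-\mu(h)=I(U;XY)-H(B|XYU).
\]
For $t\in\mathbb R$ define
\begin{align}
\Delta(t)&:=\min_\mu\big\{D(\mu)+(r(\mu)-t)^+\big\}\label{eq:Delta}\\
&\phantom{:}=\min_\mu\big\{\E[-\log\pi(Y|X)]-\min\{H(Y|X),\,t+\mu(h)\}\big\}.\label{eq:Delta2}
\end{align}
A minimizer at $t=R$ is called \emph{optimal}. We call $\lambda$ a \emph{multiplier} at $t$ if $-\lambda$ is a subgradient of $\Delta$ at $t$.

\begin{lem}\label{lem:dual}
Suppose that $\mathcal K\ne\emptyset$.

1) $\Delta$ is convex, nonincreasing and $1$-Lipschitz. If $\lambda$ is a multiplier at $t$, then every mixture satisfies
\[
G(\mu):=D(\mu)+\lambda(r(\mu)-t)-\Delta(t)\ge0 .
\]
A minimizer at $t$ has $G(\mu)=0$. It has $r(\mu)\le t$ if $\lambda<1$, and $r(\mu)\ge t$ if $\lambda>0$.

2) Let $\lambda\in(0,1)$ be a multiplier at $R$. Then all optimal mixtures induce the same channel $Q$. Every rule $u$ vanishes where $Q$ does, and
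\[
\gamma_\lambda(u):=\E_u\log\frac{Q(Y|X)}{\pi(Y|X)}+\lambda m(u)-\Delta(R)\ge0,\quad\text{where }
m(u):=\E_u\log\frac{u(B,Y|X)}{Q(Y|X)}-R .
\]
A mixture $\mu$ is optimal if and only if $Q_\mu=Q$ and $\mu(m)=0$. In that case $\gamma_\lambda=0$ on its support.
\end{lem}

\begin{IEEEproof}
1) The objective in \eqref{eq:Delta2} is jointly convex in $(\mu,t)$, and is nonincreasing and $1$-Lipschitz in $t$. Next, $D(\mu)\ge\Delta(r(\mu))\ge\Delta(t)-\lambda(r(\mu)-t)$, so $G\ge0$. The other claims hold because the objective equals $\Delta(t)+G(\mu)+\rho(r(\mu)-t)$.

2) The function $G$ is an affine function of $\mu$ minus $(1-\lambda)H(Y|X)$. By strict concavity of entropy, its minimizers share one channel $Q$. Let $\mu$ be optimal, and differentiate $G((1-\epsilon)\mu+\epsilon\delta_u)$ at $\epsilon=0+$. The derivative is $-\infty$ if $u$ charges a zero of $Q$, and is $\gamma_\lambda(u)$ otherwise. It must be nonnegative. Finally, $Q_\mu=Q$ implies $D(\mu)=\Delta(R)$, $\mu(m)=r(\mu)-R$ and $\mu(\gamma_\lambda)=\lambda\mu(m)$, which gives the last two claims.
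\end{IEEEproof}

The main theorem of \cite{YA} states that if some $y$ has $\pi(y|x)>0$ for all $x$, then $\Gamma$ equals
\[
\Psi(R):=\min\big\{D(P_{Y|XV}\|\pi_{Y|X}|\pi_XP_V):\ H(U|V)\le H(BU|XYV)+R\big\},
\]
where the minimum is over distributions $\pi_XP_{UV}P_{B|XUV}P_{Y|BUV}$. The following strengthening is proved in Appendix~\ref{app:first}.

\begin{thm}\label{thm:first}
Let $\sigma_0:=2+\log(|\mathcal W||\mathcal B||\mathcal Y|^2)$. For every $\pi_{XY}$, every $P_W$ and every $n\ge1$,
\begin{equation}\label{eq:first}
n\Delta(R)\le\Gamma^{(n)}\le n\Delta(R)+2\sigma_0\sqrt n+\log(1+n|\mathcal Y|).
\end{equation}
Moreover, $\Gamma=\Delta(R)=\Psi(R)$, and this value is finite exactly when $\mathcal K\neq\emptyset$. Mixtures of at most $|\mathcal X||\mathcal Y|+1$ rules suffice in \eqref{eq:Delta}.
\end{thm}

We turn to the second-order term. Call the target \emph{rigid} if $B$ is a function of $X$ under every rule. This degenerate case does not arise under the assumption of \cite{YA}. Suppose that some multiplier at $R$ lies in $(0,1)$. Put $J(x,y):=-\log Q(y|x)$, with $J:=0$ where $Q=0$, and define
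\begin{align*}
v(u)&:=\min_{f,g}\E_u\big[(J(X,Y)-f(X,B)-g(Y,B))^2\big],&\V&:=\min_{\mu\text{ optimal}}\mu(v),\\
\tilde v(u)&:=\Var\log P_W(W)+\Var_u\log\frac{u(B,Y|X)}{Q(Y|X)},&\tilde\V&:=\min_{\mu\text{ optimal}}\mu(\tilde v).
\end{align*}
Here $f,g$ range over all real functions, except that $f=0$ for a rigid target. The next theorem is proved in Appendix~\ref{app:second}.

\begin{thm}\label{thm:second}
Suppose that $\Gamma<\infty$.

1) If $\Delta$ is differentiable at $R$ and $\lambda:=-\Delta'(R)$, then
\begin{equation}\label{eq:second}
\Gamma^{(n)}=n\Gamma+\sqrt{n\V}\,\varphi(\Phi^{-1}(\lambda))+o(\sqrt n),
\end{equation}
where the middle term is read as zero if $\lambda\in\{0,1\}$. For given $\pi_{XY}$ and $\mathcal B$, this covers all but finitely many $R$.

2) Otherwise, let $[\lambda_-,\lambda_+]$ be the interval of multipliers at $R$. Then
\begin{equation}\label{eq:corner}
2\varphi(0)(\lambda_+-\lambda_-)\sqrt{n\tilde\V}-o(\sqrt n)\le\Gamma^{(n)}-n\Gamma\le2\varphi(0)\sqrt{n\tilde\V}+o(\sqrt n).
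\end{equation}
\end{thm}

\begin{rem}
In \eqref{eq:second}, even the second-order term depends on $P_W$ only through $H(W)$. The reason is that any fluctuation visible to both terminals can be cancelled at cost $o(\sqrt n)$. The functions $f$ and $g$ represent what Alice and Bob can cancel using their separate observations.
\end{rem}

\begin{cor}\label{cor:positive}
Suppose that $\pi(y|x)>0$ for all $x,y$. Then $\Gamma^{(n)}-n\Gamma=\Theta(\sqrt n)$ if some multiplier at $R$ lies in $(0,1)$, and $\Gamma^{(n)}-n\Gamma=o(\sqrt n)$ otherwise.
\end{cor}

\begin{IEEEproof}
Since $\tilde v\ge v$, it suffices to show that $\V>0$ when a multiplier $\lambda\in(0,1)$ exists. Every pair $(a,d)$ now defines a rule, so $Q>0$. A rule $u$ in an optimal mixture minimizes $\gamma_\lambda$, which is an affine function of $u$ minus $\lambda(H(B|X)+H(Y|B))$. If $a$ had a zero entry, mixing it with weight $\epsilon$ of the uniform kernel would lower $\gamma_\lambda$ by an amount of order $\epsilon\log(1/\epsilon)$. The same then applies to $d$. Thus $u>0$.

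If $v(u)=0$, it follows that $J(x,y)$ is a function of $x$ plus a function of $y$, so $Q(y|x)$ does not depend on $x$. The single rule with independent $X,B,Y$, uniform $B$ and $Y\sim Q$ is then optimal. It has $r=-\log|\mathcal B|<R$, contrary to Lemma~\ref{lem:dual}.
\end{IEEEproof}

In the following examples $\mathcal X=\mathcal Y=\{1,2,3\}$, $\pi_X$ is uniform and $|\mathcal B|=2$.

\begin{exa}
Let $\pi(y|x)$ be $2/3$ for $y=x$ and $1/6$ otherwise. Every rule has $P(X=Y)\le2/3$, with equality only if $a(b|x)=1$ whenever $d(x|b)>0$. In that case the two rows of $d$ have disjoint supports, and $h\le\frac23\log2$. Uniform rows on sets of sizes one and two attain this bound, and symmetrizing gives $Q_\mu=\pi$. Hence $\Delta(t)=0$ exactly when $t\ge\log\frac32$.

These rules are not strictly positive, so by the preceding proof the only multiplier at $\log\frac32$ is $0$. Thus for all $R$ in an interval to the left of $\log\frac32$, formula \eqref{eq:second} holds with a positive coefficient of $\sqrt n$.
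\end{exa}

\begin{exa}
Let $\pi(\cdot|x)$ be uniform on $\{y:y\ne x\}$, a target excluded in \cite{YA}. In every rule the two rows of $d$ have disjoint supports. Checking support sizes $(1,1)$ and $(1,2)$ gives $h\le\frac13\log2$. At equality, $u(B,Y|X)$ equals $1/2$ with probability $1/3$ and equals $1$ otherwise. Symmetrizing gives $\Delta(t)=(\frac23\log2-t)^+$. At $R=\frac23\log2$ the bounds in \eqref{eq:corner} coincide:
\[
\Gamma^{(n)}\sim2\varphi(0)\sqrt{n\big(\Var\log P_W(W)+\tfrac29\log^22\big)}.
\]
Here $\V=0$, so \eqref{eq:second} cannot be extended to every $R$.
\end{exa}

\section{The Broadcast Case}

In the broadcast model of \cite{YA}, a third terminal, Charles, sees $W_k$ and $B_k$ and draws $Z_k$ from $P_{Z_k|W^kB^kZ^{k-1}}$. Alice and Bob may also use $\hat W^k$, where $\{\hat W_k\}$ is a further independent i.i.d.\ sequence, of entropy $\hat R$ per symbol. Let $\Gamma^{(n)}_{\rm BC}$ be the infimum of $D(P_{Y^nZ^n|X^n}\|\pi^n_{YZ|X}|\pi_X^n)$. For a distribution $\pi_XP_{U\hat U}P_{B|XU\hat U}P_{Y|BU\hat U}P_{Z|BU}$, put
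\[
H_0:=H(YZ|X),\qquad H_1:=R+H(BYZ|XU),\qquad H_2:=R+\hat R+H(BYZ|XU\hat U).
\]
Minimizing over these distributions, define
\[
\Delta_{\rm BC}:=\min\big\{\E[-\log\pi(Y,Z|X)]-\min\{H_0,H_1,H_2\}\big\}.
\]
Appendix~\ref{app:bc} proves the following.

\begin{thm}\label{thm:bc}
For every target, $n\Delta_{\rm BC}\le\Gamma^{(n)}_{\rm BC}\le n\Delta_{\rm BC}+O(\sqrt n)$. The value $\Delta_{\rm BC}$ equals the lower bound of \cite[Theorem 3]{YA}. One may take $|\mathcal U|\le|\mathcal X||\mathcal Y||\mathcal Z|+2$ and $|\hat{\mathcal U}|\le|\mathcal X||\mathcal B||\mathcal Y|+1$.
\end{thm}

\section{The Interactive Communication Case}

In the two-way model of \cite{YA}, the pairs $(S_k,X_k)\sim\pi_{SX}$ are i.i.d. Alice sees $S_k$, Bob sees $X_k$, and both see $W_k$. They simultaneously send each other $A_k\in\mathcal A$ and $B_k\in\mathcal B$, and then output $Y_k$ and $Z_k$, respectively. Each terminal may use all that it has seen or produced. Let $\Gamma^{(n)}_{\rm IC}$ be the infimum of the divergence from $\pi^n_{YZ|SX}$, and define
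\[
\Delta_{\rm IC}:=\min\big\{\E[-\log\pi(Y,Z|S,X)]-\min\{H(YZ|SX),\,R+H(ABYZ|SXU)\}\big\},
\]
where the minimum is over $\pi_{SX}P_UP_{A|SU}P_{B|XU}P_{Y|ABSU}P_{Z|ABXU}$. Appendix~\ref{app:ic} proves the following.

\begin{thm}\label{thm:ic}
For every target, \eqref{eq:first} holds with $\Gamma^{(n)}_{\rm IC}$, $\Delta_{\rm IC}$, $\mathcal A\times\mathcal B$ and $\mathcal Y\times\mathcal Z$ in place of $\Gamma^{(n)}$, $\Delta(R)$, $\mathcal B$ and $\mathcal Y$.
\end{thm}

\begin{rem}
The formula displayed in \cite[Section IV]{YA} omits $S$ and $X$ from the output kernels. We include them, as do the model and the converse proof of that paper.
\end{rem}

\appendices

\section{Proof of Theorem \ref{thm:first}}\label{app:first}

\subsection{Cardinality Bound}

The objective in \eqref{eq:Delta2} is a continuous function of $(Q_\mu,\mu(h))$. This pair ranges over the convex hull of a compact set in dimension $|\mathcal X|(|\mathcal Y|-1)+1$. So the minimum is attained when $\mathcal K\neq\emptyset$, and Carath\'eodory's theorem gives the bound.

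\subsection{Achievability}

Assume $\mathcal K\ne\emptyset$. We define tree codes in the generality needed for Theorem~\ref{thm:second}. Attach independent labels $\tau(w^{k-1},b^{k-1})\sim\mathrm{Unif}[0,1]$ to all common histories, $1\le k\le n$. These labels form the codebook $\mathcal C$. Put $\tau_k:=\tau(W^{k-1},B^{k-1})$ and $\mathcal H_k:=(\tau_i,W_i,X_i,B_i,Y_i)_{i\le k}$.

A \emph{tree code} is a code, depending on $\mathcal C$, that generates $(X_k,B_k,Y_k)$ by the rule $U_k=\Theta_k(\tau_k)$. Here $\Theta_k:[0,1]\to\mathcal K$ is a finite-valued map determined by $\mathcal H_{k-1}$. We call $\Theta=(\Theta_1,\dots,\Theta_n)$ the \emph{schedule}. Let $\mu_k$ be the law of $U_k$ given $\mathcal H_{k-1}$, let $Q_k:=Q_{\mu_k}$, and put
\[
T_k:=\sum_{i=1}^k\log\frac{P_W(W_i)\,U_i(B_i,Y_i|X_i)}{Q_i(Y_i|X_i)},\qquad T^*:=\max_{0\le k\le n}T_k .
\]
Given $\mathcal H_{k-1}$, the pair $(X_k,Y_k)$ has law $\pi_XQ_k$, and $T_k-T_{k-1}$ has mean $r(\mu_k)-R$.

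\begin{lem}\label{lem:tree}
If the schedule of a tree code takes at most $N$ values, then
\[
\Gamma^{(n)}\le\sum_{k=1}^n\E D(\mu_k)+\E T^*+\log\big(N(1+n|\mathcal Y|)\big).
\]
\end{lem}

The proof is given at the end of this appendix. Take $N=1$ and $\mu_k=\mu$ for all $k$. Then $T_k$ is a random walk with step
\begin{equation}\label{eq:xi}
\xi:=\log\frac{P_W(W)\,U(B,Y|X)}{Q_\mu(Y|X)},\qquad\E\xi=r(\mu)-R .
\end{equation}
If $p$ is the conditional probability of the realized value of a variable with $j$ possible values, then $\E[1/p]\le j$. Concavity of $(1+\log s)^2$ on $[1,\infty)$ gives $\|\log p\|_2\le1+\log j$. Applied to the numerator and denominator in \eqref{eq:xi}, this yields $\|\xi\|_2\le\sigma_0$. By Doob's $L^2$ inequality,
\[
\E T^*\le n(r(\mu)-R)^++2\sigma_0\sqrt n .
\]
An optimal $\mu$ now gives the upper bound in \eqref{eq:first}.

\subsection{Converse}

The constraint defining $\Psi(R)$ is equivalent to $H(Y|XV)\le R+H(BY|XUV)$. Given a code, follow \cite{YA} and take an independent uniform index $K\in\{1,\dots,n\}$, with
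\[
U=(W^K,B^{K-1}),\quad V=(K,X^{K-1},Y^{K-1}),\quad(X,B,Y)=(X_K,B_K,Y_K).
\]
This distribution factorizes as required. By causality and the chain rule,
\[
nH(Y|XV)=H(Y^n|X^n)\le H(W^nB^nY^n|X^n)=n\big(R+H(BY|XUV)\big).
\]
The divergence of the code is $n(\E[-\log\pi(Y|X)]-H(Y|XV))$, so $\Gamma^{(n)}\ge n\Psi(R)$.

Now take any feasible point for $\Psi(R)$ with finite value. The conditional laws of $(X,B,Y)$ given $(U,V)$ are rules. They form a mixture $\mu$ with $H(Y|XV)\le\min\{H(Y|X),R+\mu(h)\}$. Thus $\Psi(R)\ge\Delta(R)$ by \eqref{eq:Delta2}. Together with achievability, this proves the theorem.

\subsection{Proof of Lemma \ref{lem:tree}}

For a fixed schedule $\theta$, let
\[
P_\theta(y^n|x^n,\mathcal C):=\sum_{w^n,b^n}\prod_{k=1}^nP_W(w_k)\,\big[\theta_k(\tau(w^{k-1},b^{k-1}))\big](b_k,y_k|x_k).
\]
Restricting this sum to the paths that give $\Theta=\theta$ yields $P(y^n,\theta|x^n,\mathcal C)$. Since $H(\Theta)\le\log N$,
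\[
\E\log P(Y^n|X^n,\mathcal C)\le\E\log P_\Theta(Y^n|X^n,\mathcal C)+\log N .
\]

Condition on $\mathcal H_n$. This fixes $\Theta$, while the unvisited labels remain independent and uniform. Consider the paths $(w^n,b^n)$ that first differ from $(W^n,B^n)$ at epoch $k$. Their first $k-1$ factors are those of the true path. Their $k$th factors sum to at most $1$. At each epoch $i>k$ they meet an unvisited label, so averaging over it and summing over $(w_i,b_i)$ gives $Q_i(Y_i|X_i)$. Including the true path, we obtain
\[
\frac{\E[P_\Theta(Y^n|X^n,\mathcal C)\mid\mathcal H_n]}{\prod_kQ_k(Y_k|X_k)}
\le e^{T_n}+\sum_{k=1}^n\frac{e^{T_{k-1}}}{Q_k(Y_k|X_k)}
\le e^{T^*}\Big(1+\sum_{k=1}^n\frac1{Q_k(Y_k|X_k)}\Big).
\]
Since $\E[1/Q_k(Y_k|X_k)]\le|\mathcal Y|$, two applications of Jensen's inequality give
\[
\E\log P_\Theta(Y^n|X^n,\mathcal C)\le\sum_k\E\log Q_k(Y_k|X_k)+\E T^*+\log(1+n|\mathcal Y|).
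\]
Subtracting $\sum_k\E\log\pi(Y_k|X_k)$ proves the claimed bound for the divergence averaged over $\mathcal C$. Some fixed codebook does at least as well.

\section{Proof of Theorem \ref{thm:second}}\label{app:second}

\subsection{Preliminaries}

By the cardinality bound, $\Delta$ is definable in the real field with exponentiation. This structure is o-minimal \cite{Wilkie}, and a function of one variable definable in an o-minimal expansion of the real field is differentiable outside a finite set \cite[Ch.~7]{vdD}. This proves the last sentence of Statement 1).

Regard $J$ as a matrix, and let $\mathbf e_x$ denote a standard basis vector. For independent $X\sim\alpha$ and $Y\sim\beta$, put
\[
\omega(\alpha,\beta):=\E\big[((\mathbf e_X-\alpha)^{\top}J(\mathbf e_Y-\beta))^2\big].
\]
This polynomial in $(\alpha,\beta)$ is the squared $L^2$ distance from $J(X,Y)$ to the functions $f(X)+g(Y)$. Hence
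\begin{equation}\label{eq:v}
v(u)=\begin{cases}\E_u\,\omega(u_{X|B},u_{Y|B})&\text{if the target is not rigid},\\ \E_u\Var(J(X,Y)\mid B,Y)&\text{if it is rigid}.\end{cases}
\end{equation}
In particular $v$ is continuous on $\mathcal K$, as are $m$ and $\tilde v$. The set of all tuples $(Q_\mu,\mu(m),\mu(v),\mu(\tilde v))$ is therefore compact, and $\V$ and $\tilde\V$ are attained.

\subsection{Achievability}

\emph{Statement 2).} Let $\mu$ attain $\tilde\V$. On its support, $\gamma_\lambda=0$ for all $\lambda\in(\lambda_-,\lambda_+)$, so $m=0$ there. Thus the step \eqref{eq:xi} has mean $0$ and variance $\tilde\V$. Donsker's theorem and Doob's inequality give $\E T^*/\sqrt n\to2\varphi(0)\sqrt{\tilde\V}$, and Lemma~\ref{lem:tree} applies.

\emph{Statement 1) with $\lambda\in\{0,1\}$.} Kingman's bound \cite{Kingman} says that a random walk whose steps have mean at most $-\delta<0$ and variance at most $\sigma_0^2$ has expected supremum at most $\sigma_0^2/(2\delta)$. Fix $\ell$ and put $\delta=\ell/\sqrt n$. The multipliers at $R\pm\delta$ tend to $\lambda$ as $n\to\infty$.

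If $\lambda=0$, use a minimizer $\mu$ at $R-\delta$. By Lemma~\ref{lem:dual}, for large $n$ we have $r(\mu)\le R-\delta$ and $D(\mu)=\Delta(R-\delta)=\Gamma+o(\delta)$. Apply Kingman's bound to $T^*$. If $\lambda=1$, use a minimizer at $R+\delta$. Then $r(\mu)\ge R+\delta$ and $D(\mu)+r(\mu)-R=\Delta(R+\delta)+\delta=\Gamma+o(\delta)$. Apply the bound to $T^*-T_n$ by reversing time. In both cases Lemma~\ref{lem:tree} gives $\Gamma^{(n)}-n\Gamma\le\sigma_0^2\sqrt n/(2\ell)+o(\sqrt n)$, and $\ell$ is arbitrary.

\emph{Statement 1) with $0<\lambda<1$.} Define $G$ at $t=R$. Since $D(\mu_k)-\Gamma=G(\mu_k)-\lambda(r(\mu_k)-R)$, Lemma~\ref{lem:tree} with bounded $N$ reads
\begin{equation}\label{eq:ach}
\Gamma^{(n)}-n\Gamma\le\E[T^*-\lambda T_n]+\sum_k\E G(\mu_k)+O(\log n).
\end{equation}
Our code keeps the walk far below zero until the last epochs, and cancels the fluctuations that the terminals can observe.

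Let $\mu$ attain $\V$. Split the centered step \eqref{eq:xi} as $\xi=\xi_A+\xi_B+\xi_0$, where
\[
\xi_A:=\E[\xi|W,U,B,X],\qquad\xi_B:=\E[\xi|U,B,Y]-\E[\xi|U,B].
\]
For a rigid target, omit $X$ from the conditioning in $\xi_A$. The terms $\log P_W$, $\log a$ and $\log d$ of $\xi$ cancel in $\xi_0$, so \eqref{eq:v} gives $\E\xi_0^2=\V$. Alice observes $\xi_A$, and Bob observes $\xi_B$.

Fix $\epsilon>0$. A \emph{steering pair} consists of mixtures $\nu^+,\nu^-$ with
\[
\pm(r(\nu^\pm)-R)>0,\qquad G(\nu^\pm)\le\epsilon\,|r(\nu^\pm)-R| .
\]
We use two such pairs, each for a small fixed $\delta>0$.
\begin{itemize}
\item The \emph{joint pair} consists of minimizers at $R\pm\delta$. By Lemma~\ref{lem:dual} and differentiability, they have $r=R\pm\delta$ and $G=o(\delta)$ as $\delta\to0$.
\item \emph{Bob's pair}, needed only if $\E\xi_B^2>0$, is obtained from $\mu$ by multiplying the decoder of each rule $u$ by $1\pm\delta\xi_B(u,b,y)$. The supports do not change, so $r$ and $G$ are smooth in $\delta$. Differentiation gives $r-R=\pm\delta\E[\xi\xi_B]+O(\delta^2)$, and $\E[\xi\xi_B]=\E\xi_B^2$. Also $G=O(\delta^2)$, because $G\ge0=G(\mu)$. The encoders are unchanged, so Bob can switch from $\mu$ to this pair without Alice's knowledge.
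\end{itemize}
A \emph{move by $s$} uses the member $\nu$ of a pair with the sign of $s$ for $\lfloor|s|\sqrt n/|r(\nu)-R|\rfloor$ epochs. It changes the accumulated drift of $T_k$ monotonically by $s\sqrt n+O(1)$, and adds at most $\epsilon|s|\sqrt n$ to $\sum_kG(\mu_k)$. Each move is given a window of deterministic length $O(\sqrt n)$, whose unused epochs are filled with $\mu$.

Put $s_0:=\sqrt\V\,\Phi^{-1}(\lambda)$ and fix an integer $\ell>|s_0|$. Let $[s]$ be a point nearest to $s$ in the grid $\{j/\ell:j\in\mathbb Z,\ |j|\le\ell^2\}$. The code has six phases.
\begin{enumerate}
\item Move jointly by $-3\ell$.
\item Use $\mu$ for the $n-O(\sqrt n)$ epochs not reserved for other phases. Let $F_A,F_B,F_0$ be the sums of $\xi_A,\xi_B,\xi_0$ over this phase, divided by $\sqrt n$.
\item Agree on a grid point $\hat F$ with $P(\hat F\ne[F_A])\to0$, as described below.
\item Move jointly by $-\hat F$.
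\item Bob moves by $-[F_B]$, using his pair.
\item Move jointly by $3\ell+s_0$.
\end{enumerate}
For a rigid target both terminals know $F_A$, and phase 3 is empty. Otherwise some rule has $a(b_0|x_0)>0$ and $a(b_1|x_0)>0$ with $b_0\ne b_1$. Shifting mass between these entries gives rules with a common decoder and distinct values of $P(B=b_0)$. Assign one of them to each grid point. Alice uses the one assigned to $[F_A]$ for $\lceil n^{1/4}\rceil$ epochs. Both terminals let $\hat F$ be the grid point that best matches the observed frequency of $b_0$.

This is a valid tree code. Its schedule is determined by $([F_A],\hat F,[F_B])$, so $N\le(2\ell^2+1)^3$. Outside phase 2, the martingale part of $T_k$ has maximal fluctuation $O(n^{1/4})$ in $L^2$. Phase 3 contributes $O(n^{1/4})$ to the drift and to $\sum_kG(\mu_k)$. Let $F^*\ge0$ be the largest partial sum of $\xi$ in phase 2, divided by $\sqrt n$. Then, up to errors that vanish in $L^1$,
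\[
\frac{T_n}{\sqrt n}=s_0+F_0+(F_A-[F_A])+(F_B-[F_B]),\qquad
\frac{T^*}{\sqrt n}\le\frac{T_n^+}{\sqrt n}+(F^*-\ell)^+ .
\]
The second moments of $F_A,F_B,F^*$ are bounded independently of $n,\ell,\epsilon$. So the two rounding errors and $(F^*-\ell)^+$ have $L^1$ norm $O(1/\ell)$. By \eqref{eq:ach} and the central limit theorem for $F_0$,
\[
\limsup_{n\to\infty}\frac{\Gamma^{(n)}-n\Gamma}{\sqrt n}\le\E\rho(s_0+\sqrt\V\,\mathsf N)+O(1/\ell)+9\ell\epsilon .
\]
Let $\epsilon\to0$, then $\ell\to\infty$, and use \eqref{eq:gauss}.

\subsection{Converse}

If the only multiplier is $0$ or $1$, the lower bound in \eqref{eq:first} suffices. Otherwise fix a multiplier $\lambda\in(0,1)$ and, for each $n$, a code with divergence $D_n\le\Gamma^{(n)}+1$.

\emph{Step 1: Reduction to a walk.} Let $u_k$ be the conditional law of $(X_k,B_k,Y_k)$ given $(W^k,B^{k-1},X^{k-1},Y^{k-1})$. It is a rule because $D_n<\infty$. Put
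\[
T_k:=\sum_{i\le k}\log\frac{P_W(W_i)u_i(B_i,Y_i|X_i)}{Q(Y_i|X_i)}=\log\frac{P(W^k,B^k,Y^k|X^k)}{Q^k(Y^k|X^k)},\qquad
L_k:=\log\frac{P(Y^k|X^k)}{Q^k(Y^k|X^k)},
\]
and $T^*:=\max_{0\le k\le n}T_k$. We have $T_k\le L_k$ and $\E e^{L_k-L_n}\le1$. Hence $\E[T^*-L_n]\le\log\sum_k\E e^{L_k-L_n}\le\log(n+1)$. Since $\E T_n=\sum_k\E m(u_k)$,
\begin{equation}\label{eq:conv}
D_n-n\Gamma=\E[L_n-\lambda T_n]+\sum_k\E\gamma_\lambda(u_k)\ge\E[T^*-\lambda T_n]+\sum_k\E\gamma_\lambda(u_k)-\log(n+1).
\end{equation}
Now $T^*-\lambda T_n\ge\rho(T_n)\ge\min\{\lambda,1-\lambda\}|T_n|$, and $D_n-n\Gamma=O(\sqrt n)$ by Theorem~\ref{thm:first}. Therefore
\begin{equation}\label{eq:apriori}
\E|T_n|=O(\sqrt n),\qquad\sum_k\E\gamma_\lambda(u_k)=O(\sqrt n),\qquad\E L_n=O(\sqrt n).
\end{equation}

\emph{Step 2: The empirical mixture is nearly optimal.} Let $\hat\mu:=\frac1n\sum_k\delta_{u_k}$. The process $\tilde T_k:=T_k-\sum_{i\le k}m(u_i)$ is a martingale whose increments have uniformly bounded conditional fourth moments. So \eqref{eq:apriori} gives $\hat\mu(m)=o_P(1)$.

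By the martingale law of large numbers, the type of $(X^n,Y^n)$ is $\pi_XQ_{\hat\mu}+o_P(1)$. It is also $\pi_XQ+o_P(1)$. Indeed, a fixed deviation from $\pi_XQ$ has probability at most $e^{-cn}$ under $(\pi_XQ)^n$ for some $c>0$ and all large $n$. By data processing, its probability under the code is at most $(\E L_n+\log2)/(cn)$. Lemma~\ref{lem:dual} and the compactness noted after \eqref{eq:v} now imply
\begin{equation}\label{eq:variance}
\hat\mu(v)\ge\V-o_P(1),\qquad\hat\mu(\tilde v)\ge\tilde\V-o_P(1).
\end{equation}

\emph{Step 3: Statement 2).} Take $\lambda_-<\lambda<\lambda'<\lambda_+$. Both $\gamma_\lambda$ and $\gamma_{\lambda'}=\gamma_\lambda+(\lambda'-\lambda)m$ are nonnegative, so $\gamma_\lambda\ge(\lambda'-\lambda)(-m)^+$. Also $T^*-\lambda T_n\ge(\lambda'-\lambda)T^*$. By \eqref{eq:conv},
\[
D_n-n\Gamma+\log(n+1)\ge(\lambda'-\lambda)\,\E\Big[T^*+\sum_k(-m(u_k))^+\Big]\ge(\lambda'-\lambda)\,\E\max_{0\le k\le n}\tilde T_k .
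\]
Split each step of $\tilde T$ in two by revealing $W_k$ first. This changes the maximum by $O(1)$, and the total predictable quadratic variation becomes $n\hat\mu(\tilde v)$. Continue the martingale after time $n$ by independent signs. Divided by $\sqrt n$ and parametrized by $1/n$ times its predictable quadratic variation, it converges to standard Brownian motion. This is the martingale invariance principle \cite{DR}, whose Lindeberg condition follows from the fourth moment bound. By \eqref{eq:variance} and Fatou's lemma, $\liminf\E\max_{0\le k\le n}\tilde T_k/\sqrt n\ge2\varphi(0)\sqrt{\tilde\V}$. Letting $\lambda\downarrow\lambda_-$ and $\lambda'\uparrow\lambda_+$ completes the proof of \eqref{eq:corner}.

\emph{Step 4: Statement 1).} By \eqref{eq:conv}, it remains to show that
\begin{equation}\label{eq:goal}
\liminf_{n\to\infty}\E\rho(T_n)/\sqrt n\ge\sqrt\V\,\varphi(\Phi^{-1}(\lambda)).
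\end{equation}
The product form of the code makes $X^{k-1}$ and $Y^{k-1}$ independent given $C_k:=(W^k,B^{k-1})$. Hence $\bar u_k:=\E[u_k|C_k]$ is again a rule. Let $\alpha_k$ and $\beta_k$ be the laws of $X$ and $Y$ given $B=B_k$ under $\bar u_k$. They are functions of $C:=(W^n,B^n)$. Given $C$, the sequences $X^n$ and $Y^n$ are independent, and
\begin{equation}\label{eq:split}
T_n=f_C(X^n)+g_C(Y^n)+\sum_kJ(X_k,Y_k).
\end{equation}
Here $f_C$ collects the logarithms of Alice's kernels, and $g_C$ those of Bob's kernels and of $P_W$.

Suppose first that the target is rigid. The encoder of $\bar u_k$ is deterministic, so it equals that of $u_k$ almost surely. Thus $f_C=0$, and $X^n\sim\prod_k\alpha_k$ given $(C,Y^n)$. The conditional variance of $T_n$ is $s_n^2:=\sum_k\Var_{X\sim\alpha_k}J(X,Y_k)$. By \eqref{eq:v} and the martingale law of large numbers, $s_n^2/n=\hat\mu(v)+o_P(1)$. A sum of independent, uniformly bounded variables is within $1$-Wasserstein distance $O(1)$ of the normal law with the same mean and variance \cite[Ch.~4]{CGS}. So \eqref{eq:gauss} gives $\E[\rho(T_n)|C,Y^n]\ge s_n\varphi(\Phi^{-1}(\lambda))-O(1)$, and \eqref{eq:goal} follows from \eqref{eq:variance}.

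For all other targets we use the following lemma, proved below.

\begin{lem}\label{lem:anti}
Fix $J$, $\lambda\in(0,1)$, $\sigma\ge0$ and $\kappa<\infty$. For each $n$, let $X^n$ and $Y^n$ be independent, and suppose that
\[
D\Big(P_{X^n}P_{Y^n}\Big\|\prod_k\alpha_k\beta_k\Big)\le\kappa\sqrt n,\qquad\liminf_{n\to\infty}\frac1n\sum_k\omega(\alpha_k,\beta_k)\ge\sigma^2 .
\]
Let $T=f(X^n)+g(Y^n)+\sum_kJ(X_k,Y_k)$, where the real functions $f,g$ and the distributions $\alpha_k,\beta_k$ may depend on $n$. Then $\liminf\E\rho(T)/\sqrt n\ge\sigma\varphi(\Phi^{-1}(\lambda))$.
\end{lem}

To check the first hypothesis, note that $P(w^n,b^n)=\prod_kP_W(w_k)\bar u_k(b_k)$. So the likelihood ratio of $P_{X^nY^n|C}$ to $\prod_k\alpha_k\beta_k$ is $\prod_k(u_k/\bar u_k)(X_k,B_k,Y_k)$. Since $\gamma_\lambda+\lambda h$ is affine,
\[
\E D\Big(P_{X^nY^n|C}\Big\|\prod_k\alpha_k\beta_k\Big)=\sum_k\E[h(\bar u_k)-h(u_k)]=\frac1\lambda\sum_k\E[\gamma_\lambda(u_k)-\gamma_\lambda(\bar u_k)].
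\]
This is $O(\sqrt n)$ by \eqref{eq:apriori}, because $\gamma_\lambda(\bar u_k)\ge0$.

The same quantity equals $\sum_k\E D(u_k\|\bar u_k)$. Pinsker's inequality and uniform continuity of $v$ therefore give $\frac1n\sum_k\E|v(u_k)-v(\bar u_k)|\to0$. Moreover, $\E[\omega(\alpha_k,\beta_k)|C_k]=v(\bar u_k)$. The martingale law of large numbers and \eqref{eq:variance} yield $\frac1n\sum_k\omega(\alpha_k,\beta_k)\ge\V-o_P(1)$.

Fix $\epsilon>0$. By Markov's inequality, for some $\kappa$ and all large $n$, there is a set of values of $C$ of probability at least $1-\epsilon$ on which the divergence is at most $\kappa\sqrt n$ and the average of $\omega$ is at least $\V-\epsilon$. Apply Lemma~\ref{lem:anti} to \eqref{eq:split} at the value in this set with the smallest $\E[\rho(T_n)|C]$. Since $\rho\ge0$, letting $\epsilon\to0$ proves \eqref{eq:goal}.

\subsection{Proof of Lemma \ref{lem:anti}}

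After passing to a subsequence and increasing $\sigma$ if necessary, we may assume that $\E\rho(T)=O(\sqrt n)$ and $\frac1n\sum_k\omega(\alpha_k,\beta_k)\to\sigma^2>0$. Let $p_k:=P_{X_k|X^{k-1}}$ and $q_k:=P_{Y_k|Y^{k-1}}$. The chain rule and Pinsker's inequality give
\begin{equation}\label{eq:pinsker}
\sum_k\E\big[\|p_k-\alpha_k\|^2+\|q_k-\beta_k\|^2\big]\le2\kappa\sqrt n .
\end{equation}
Absorbing terms into $f$ and $g$, replace $J(X_k,Y_k)$ by $(\mathbf e_{X_k}-\alpha_k)^\top J(\mathbf e_{Y_k}-\beta_k)$. Then $T=f+g+M+M'+A$, where
\[
M:=\sum_k(\mathbf e_{X_k}-p_k)^\top J(\mathbf e_{Y_k}-q_k),\qquad A:=\sum_k(p_k-\alpha_k)^\top J(q_k-\beta_k),
\]
and $M'$ contains the cross terms. Both $M$ and $M'$ are sums of bounded martingale differences. By \eqref{eq:pinsker}, $\E M'^2=O(\sqrt n)$, and
\begin{equation}\label{eq:A}
A=\sum_i\phi_i(X^n)\chi_i(Y^n)\quad\text{with}\quad\sum_i\|\phi_i\|_2\|\chi_i\|_2=O(\sqrt n).
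\end{equation}
It follows that $\E|f+g|=O(\sqrt n)$. By independence, some $y_0^n$ has $\E|f(X^n)+g(y_0^n)|\le\E|f+g|$. Moving the constant $g(y_0^n)$ from $g$ to $f$, we may assume $\E|f|+\E|g|\le\kappa'\sqrt n$ for a constant $\kappa'$.

Put $z:=\Phi^{-1}(1-\lambda)$ and $\psi(X^n,Y^n):=1\{M>z\sigma\sqrt n\}-\lambda$. We claim that $\psi$ is almost orthogonal to all product functions. Take independent copies $\mathbf X_1,\mathbf X_2$ of $X^n$ and $\mathbf Y_1,\mathbf Y_2$ of $Y^n$. The four sums $M(\mathbf X_i,\mathbf Y_j)$ form a vector martingale with bounded increments. Its conditional cross-covariances vanish, since each contains a conditionally independent centered vector exactly once. Its conditional variances have the form $\omega(p_k,q_k)$, and their averages tend to $\sigma^2$ in probability by \eqref{eq:pinsker}. By the martingale central limit theorem \cite[Corollary 3.1]{HH}, the four variables $M(\mathbf X_i,\mathbf Y_j)/(\sigma\sqrt n)$ converge jointly to independent standard normals. Consequently,
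\[
\frac{\E[M\psi]}{\sqrt n}\to\sigma\varphi(z),\qquad\epsilon_n^4:=\E\prod_{i,j\in\{1,2\}}\psi(\mathbf X_i,\mathbf Y_j)\to0 .
\]
Two applications of the Cauchy--Schwarz inequality now give, for all $\phi$ and $\chi$,
\begin{equation}\label{eq:box}
|\E[\phi(X^n)\chi(Y^n)\psi]|\le\epsilon_n\|\phi\|_2\|\chi\|_2 .
\end{equation}

Fix $\ell$ and let $I:=1\{|f|\le\ell\sqrt n\}\,1\{|g|\le\ell\sqrt n\}$. This is a product function, and $P(I=0)\le\kappa'/\ell$. Since $\psi I\in[-\lambda,1-\lambda]$, we have $\rho(T)\ge T\psi I$. By \eqref{eq:A} and \eqref{eq:box}, $\E[(f+g+A)\psi I]=o(\sqrt n)$. Also $\E|M'|=o(\sqrt n)$ and $|\E[M\psi(1-I)]|\le\|M\|_2\sqrt{\kappa'/\ell}$. Hence
\[
\liminf_{n\to\infty}\E\rho(T)/\sqrt n\ge\sigma\varphi(z)-O(\ell^{-1/2}).
\]
Let $\ell\to\infty$, and note that $\varphi(z)=\varphi(\Phi^{-1}(\lambda))$.

\section{Proof of Theorem \ref{thm:bc}}\label{app:bc}

\subsection{Cardinality Bounds}

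For each $u$, apply Carath\'eodory's theorem to $P_{\hat U|U=u}$, preserving $P_{BY|X,U=u}$ and $H(BYZ|X\hat U,U=u)$. Then apply it to $P_U$, preserving $P_{YZ|X}$, $H_1$ and $H_2$. This gives the stated bounds. The minimum is attained by lower semicontinuity.

\subsection{Achievability}

Assume $\Delta_{\rm BC}<\infty$ and fix a minimizing distribution $P$. Draw independent labels $U(w^{k-1},b^{k-1})\sim P_U$. Given these, draw independent labels
\[
\hat U(w^{k-1},b^{k-1},\hat w^{k-1})\sim P_{\hat U|U}\big(\cdot\,|\,U(w^{k-1},b^{k-1})\big).
\]
Let $U_k,\hat U_k$ be the labels of the true history. All three terminals know $U_k$, and Alice and Bob know $\hat U_k$. At epoch $k$ they apply $P_{B|XU\hat U}$, $P_{Y|BU\hat U}$ and $P_{Z|BU}$. Write $O_k:=(Y_k,Z_k)$ and, using the single-letter distribution, put
\begin{gather*}
\zeta_{0,k}:=-\log P(O_k|X_k),\qquad\zeta_{1,k}:=-\log\big[P(W_k)P(B_k,O_k|X_k,U_k)\big],\\
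\zeta_{2,k}:=-\log\big[P(W_k)P(\hat W_k)P(B_k,O_k|X_k,U_k,\hat U_k)\big].
\end{gather*}
These triples are bounded and i.i.d., with means $H_0,H_1,H_2$.

As in Lemma~\ref{lem:tree}, expand the likelihood $\Lambda$ of $O^n$, given $X^n$ and the codebook, as a sum over paths $(w^n,b^n,\hat w^n)$. Condition on the true trajectory and its labels. For a given path, let $i$ be the length of its common prefix with $(W^n,B^n,\hat W^n)$, and let $j\ge i$ be that of $(w^n,b^n)$ with $(W^n,B^n)$. Average over the unvisited labels and sum over paths with given $(i,j)$. Then epoch $k$ contributes
\begin{itemize}
\item $e^{-\zeta_{2,k}}$ if $k\le i$, where the path is the true one;
\item $e^{-\zeta_{1,k}}$ if $i+2\le k\le j$, where only the label $\hat U$ is unvisited;
\item $e^{-\zeta_{0,k}}$ if $k\ge j+2$, where both labels are unvisited;
\item at most $1$ if $k\in\{i+1,j+1\}$.
\end{itemize}
There are at most $(n+1)^2$ pairs $(i,j)$. Jensen's inequality therefore gives
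\[
\E[-\log\Lambda]\ge\E\min_{0\le i\le j\le n}\Big\{\sum_{k\le i}\zeta_{2,k}+\sum_{i<k\le j}\zeta_{1,k}+\sum_{k>j}\zeta_{0,k}\Big\}-O(\log n).
\]
By Doob's inequality for the three centered walks, the right side is at least $n\min\{H_0,H_1,H_2\}-O(\sqrt n)$. The divergence averaged over codebooks is $n\E[-\log\pi(Y,Z|X)]-\E[-\log\Lambda]$, which proves the upper bound.

\subsection{Converse}

Let $\Psi_{\rm BC}$ be the lower bound of \cite[Theorem 3]{YA}. After rewriting its constraints by the chain rule, it is the minimum of $\E[-\log\pi(Y,Z|X)]-H(YZ|XV)$ over $\pi_XP_{U\hat UV}P_{B|XU\hat UV}P_{Y|BU\hat UV}P_{Z|BUV}$, subject to
\[
H(YZ|XV)\le R+H(BYZ|XUV),\qquad H(YZ|XV)\le R+\hat R+H(BYZ|XU\hat UV).
\]
Given a code, take $U=(W^K,B^{K-1})$, $\hat U=\hat W^K$ and $V=(K,X^{K-1},O^{K-1})$, as in \cite{YA}. The constraints then say that $H(O^n|X^n)$ is at most $H(W^nB^nO^n|X^n)$ and at most $H(W^n\hat W^nB^nO^n|X^n)$, so they hold. Thus $\Gamma^{(n)}_{\rm BC}\ge n\Psi_{\rm BC}$ for every target.

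At any feasible point, renaming $(U,V)$ as $U$ gives $H(YZ|XV)\le\min\{H_0,H_1,H_2\}$. Hence $\Psi_{\rm BC}\ge\Delta_{\rm BC}$, and achievability forces equality.

\section{Proof of Theorem \ref{thm:ic}}\label{app:ic}

Regard $(S,X)$, $(A,B)$ and $(Y,Z)$ as the input, message and output. Take as rules the distributions $\pi_{SX}P_{A|S}P_{B|X}P_{Y|ABS}P_{Z|ABX}$ that respect the support of the target. They form a compact set.

\subsection{Achievability}

Both terminals know $(W^{k-1},A^{k-1},B^{k-1})$, so they can run a tree code with a fixed schedule. Lemma~\ref{lem:tree} and the bound on $\|\xi\|_2$ use no further property of the factorization of a rule. The upper bound follows as in Appendix~\ref{app:first}.

\subsection{Converse}

For a code of finite divergence, the law of $(S_k,X_k,A_k,B_k,Y_k,Z_k)$ given $W^k$ and all earlier variables is a rule. Let $U$ be this rule at an independent uniform epoch. The chain rule gives
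\begin{align*}
H(Y^nZ^n|S^nX^n)&\le nH(YZ|SX),\\
H(Y^nZ^n|S^nX^n)&\le H(W^nA^nB^nY^nZ^n|S^nX^n)=n\big(R+H(ABYZ|SXU)\big).
\end{align*}
So the divergence is at least $n\Delta_{\rm IC}$.

\end{document}
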